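\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
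\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A direct construction of master spaces for stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short construction of the master spaces of Okonek, Schmitt and Teleman. These spaces parametrize oriented pairs $(\E,\eps,\phi)$ on a smooth projective variety. Here $\E$ is a torsion free sheaf, $\eps$ maps $\det\E$ to a prescribed line bundle in the same isomorphism class, and $\phi$ maps $\E$ to a fixed sheaf $\E_0$. The main theorem of \cite{OST} says that the semistable oriented pairs have a projective moduli scheme, in which the stable ones form an open coarse moduli space (Theorems 2.6.2 and 2.6.3 there; see also \cite[Theorem 3.3.1]{OT}). We prove it in every dimension and rank, for varying and for fixed determinant, as Theorem~\ref{main}.

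Over curves, master spaces were constructed analytically in \cite{BDW}. In the algebraic construction the main task is to find the semistable points in a direct sum of two representations, and \cite{OST} does this indirectly. A commuting principle for $G\times\C^*$-actions transfers the question to all the $\C^*$-quotients. There it is answered by theorems of Gieseker \cite{Gi} and of Huybrechts and Lehn \cite{HL1}, \cite{HL2}, which involve a parameter $\delta$. One further argument makes the answer uniform in $\delta$, and another identifies the stable points, since the transfer does not preserve stability. The later treatments known to us, \cite{S1} and \cite[1.2.3]{S2}, keep this reduction.

We apply the Hilbert--Mumford criterion directly. Two observations make this possible.

1. Apart from a condition on $\eps$, semistability of an oriented pair is one inequality between reduced Hilbert polynomials:
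$$p_{\max}(\ker\phi)\le p_{\min}(\E).$$

2. Put $V=H^0(\E(m))$ and let $\GL(V)$ act on the affine Gieseker space. A one parameter subgroup $\la$ defines filtrations $V_i$ of $V$ and $\F_i$ of $\E$. For $\eps\ne0$ it has a limit exactly when $\F_{-1}\subset\ker\phi$ and a certain integer $w(\la)$ is non-negative. Summation by parts, cut at weight zero, gives for every number $\theta$
$$\tr\la=\theta\,w(\la)+\sum_{i<0}\bigl(\theta\rk\F_i-\dim V_i\bigr)+\sum_{i\ge0}\bigl(\dim V/V_i-\theta\rk\E/\F_i\bigr).$$
We may let $\theta$ depend on $\E$. For a semistable pair and $\theta=p_{\min}(\E)(m)$, every term on the right is non-negative. The case of equality describes the stable points and the closed orbits.

Thus the proof needs no parameter, no commuting principle, and no previous construction of moduli of sheaves or pairs. Besides foundational facts on sheaves and quotients, it uses the Hilbert--Mumford criterion and the three boundedness results stated in \ref{bound}. All of these also underlie the earlier proof.

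The first section contains the computation with one parameter subgroups. In the second we prove boundedness, compare the two notions of stability, and form the quotient. The last subsection, which the main theorem does not need, recovers the spaces of \cite{HL2} as $\C^*$-quotients from the same identity.

Several ingredients are borrowed. The plan of mapping a parameter space finitely to a Gieseker space is that of \cite{Gi} and \cite{OST}. Comparing subsheaves and quotients with a threshold is Bradlow's way of writing stability of pairs; see \cite[Definition 1.1]{BDW}. The affine form of the numerical criterion is King's \cite{K}. Summation by parts is customary in this subject, and the estimates in \ref{bound} follow the method of Le Potier and Simpson \cite[4.4]{HL3}. The extension of a sheaf by means of a lattice in \ref{moduli} is Langton's idea \cite{La}. Our contribution is the direct computation that replaces the reduction to parameter dependent stability.

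\subsection*{Conventions}

We work over $\C$. Fix a smooth projective variety $X$ of dimension $n\ge1$, an ample line bundle $\O_X(1)$ of degree $d$, a torsion free sheaf $\E_0$, and a Hilbert polynomial $P$ of sheaves of rank $r\ge1$. Sheaves are coherent, and polynomials are ordered by their values at large integers. A subsheaf is \emph{saturated} if the quotient is torsion free.

For a torsion free sheaf $\F\ne0$ put $p_\F=P_\F/\rk\F$ and $\mu(\F)=\deg\F/(d\rk\F)$. The first and last factors of its Harder--Narasimhan filtration for Gieseker stability are $\F_{\max}$ and $\F_{\min}$. Their invariants are written $p_{\max}(\F),\mu_{\max}(\F)$ and $p_{\min}(\F),\mu_{\min}(\F)$. For the zero sheaf the maxima are $-\infty$ and the minima $+\infty$. Recall that $\Hom(\F,\G)=0$ if $p_{\min}(\F)>p_{\max}(\G)$.

Boundedness refers, as usual, to sheaves over all algebraically closed extensions of $\C$. Our statements about individual pairs therefore hold, with the same constants, at all geometric points of a base scheme.

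\section{A computation in Geometric Invariant Theory}

\subsection{The numerical criterion}

Let $G=\GL(V)$ act linearly from the right on a vector space $Z$. A point $z$ is \emph{semistable} if $f(z)\ne0$ for some polynomial $f$ satisfying $f(y\cdot g)=\det(g)^Nf(y)$ with $N>0$. It is \emph{stable} if moreover its orbit is closed in $Z^{ss}$ and its stabilizer is finite. The open set $Z^{ss}$ has a good quotient, the Proj of the algebra of these semi-invariants, and $Z^s$ is the preimage of an open subset \cite{MFK}, \cite{K}.

A one parameter subgroup $\la$ of $G$ is a grading $V=\bigoplus_{i\in\Z}V^i$, where $\la(u)=u^i$ on $V^i$. Put $\tr\la=\sum i\dim V^i$. We call $\la$ \emph{admissible} for $z$ if $z_\la=\lim_{u\to0}z\cdot\la(u)$ exists.

\begin{Thm}[{\cite[Propositions 2.5 and 2.6]{K}}]\label{HM}
{\rm i)} A point $z$ is semistable (stable) if and only if $\tr\la\ge0$ ($\tr\la>0$) for every non-trivial admissible $\la$.

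{\rm ii)} Let $z$ be semistable. The limits $z_\la$ with $\tr\la=0$ are semistable, and the orbit of $z$ is closed in $Z^{ss}$ if and only if it contains all of them.
\end{Thm}

The same holds for any reductive group and character, with $\tr\la$ replaced by the pairing of $\la$ with the character.

\subsection{Gieseker points and their limits}

Consider a torsion free sheaf $\E$ of rank $r$, a line bundle $L\cong\det\E$, and homomorphisms $\eps\colon\det\E\to L$ and $\phi\colon\E\to\E_0$. Note that $\eps$ is zero or an isomorphism, and that $\ker\phi$ is saturated. A \emph{marking} is a generically surjective map $q\colon V\otimes\O_X\to\E(m)$. It gives a linear map $k=\phi\circ q\colon V\to H^0(\E_0(m))$ and a \emph{Gieseker point} $z=(h,k^r)$ in
$$Z_L=\Hom\bigl(\Lambda^rV,H^0(L(rm))\bigr)\oplus\Hom\bigl(S^rV,H^0(S^r(\E_0(m)))\bigr),$$
where
$$h(v_1\wedge\dots\wedge v_r)=\eps(qv_1\wedge\dots\wedge qv_r),\qquad k^r(v_1\cdots v_r)=k(v_1)\cdots k(v_r).$$
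The group $G$ acts by composition. At the generic point of $X$, $k^r$ is the $r$-th power of $k$ in a polynomial ring over $\C(X)$. Since $\E_0$ is torsion free, $k^r$ determines $k$ up to an $r$-th root of unity, and $k(v)^r=0$ only if $k(v)=0$.

For a subspace $U\subset V$, let $\E_U\subset\E$ be the saturation of the subsheaf generated by $U$. For a one parameter subgroup $\la$ put
$$V_i=\bigoplus_{j\le i}V^j,\qquad \F_i=\E_{V_i},\qquad \gr_i=\F_i/\F_{i-1},\qquad w(\la)=\sum_i i\rk\gr_i.$$
Any filtration of $\E$ by saturated subsheaves $\F_i$ with $\F_{-1}\subset\ker\phi$ has a \emph{graded triple}. Its sheaf is $\bigoplus\gr_i$, its first map is $\eps$ on $\bigotimes\det\gr_i=\det\E$, and its second map is induced by $\phi$ on $\gr_0$ and is zero on the other summands.

\begin{Lem}\label{limit}
The subgroup $\la$ is admissible for $z$ if and only if $\F_{-1}\subset\ker\phi$ and, in case $\eps\ne0$, also $w(\la)\ge0$. If $\la$ is admissible and $w(\la)=0$, then $z_\la$ is the Gieseker point of the graded triple, marked by the maps $V^i\otimes\O_X\to\gr_i(m)$.
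\end{Lem}

\begin{proof}
On homogeneous vectors $v_1,\dots,v_r$ of total weight $e$, the element $\la(u)$ multiplies the values of $h$ and $k^r$ by $u^e$. So $\la$ is admissible if and only if the values with $e<0$ vanish, and the limit retains those with $e=0$.

Since $k^r(v^r)=k(v)^r$, the condition on $k^r$ means $k(V_{-1})=0$, that is, $\F_{-1}\subset\ker\phi$. Only products of vectors in $V^0$ then survive.

Let $\eps\ne0$. Then $h(v_1\wedge\dots\wedge v_r)\ne0$ if and only if the $qv_j$ form a basis at the generic point. For every $i$, such a basis has at most $\rk\F_i$ members of weight $\le i$. Hence $e\ge w(\la)$, with equality exactly when it has $\rk\gr_i$ members of weight $i$ for every $i$. Bases of this kind exist, and their determinant is the product of the determinants in the $\gr_i$. Both assertions follow.
\end{proof}

\subsection{Two formulas}

The first formula will prove that Gieseker points are semistable. The second extracts what we need from their semistability.

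\begin{Lem}\label{identity}
For every $\la$ and every real number $\theta$,
$$\tr\la=\theta\,w(\la)+\sum_{i<0}\bigl(\theta\rk\F_i-\dim V_i\bigr)+\sum_{i\ge0}\bigl(\dim V/V_i-\theta\rk\E/\F_i\bigr).$$
\end{Lem}

\begin{proof}
Insert $a_j=\dim V^j-\theta\rk\gr_j$ into
\[\sum_j ja_j=-\sum_{i<0}\sum_{j\le i}a_j+\sum_{i\ge0}\sum_{j>i}a_j.\qedhere\]
\end{proof}

\begin{Lem}\label{test}
Let $z$ be semistable. For subspaces $U\subset W\subset V$ with $k(U)=0$,
$$\rk(\E/\E_W)\dim U\le\rk(\E_U)\dim V/W.$$
In particular, $W=U$ gives $r\dim U\le\rk(\E_U)\dim V$. If $\eps=0$, then $k$ is injective.
\end{Lem}

\begin{proof}
Split the flag $U\subset W\subset V$ and give the three summands the weights $-\rk(\E/\E_W)$, $0$ and $\rk\E_U$. Then $V_{-1}\subset\ker k$ and $w(\la)=0$, so $\la$ is admissible. The inequality says $\tr\la\ge0$. If $\eps=0$, use the weight $-1$ on $\ker k$ and $0$ on a complement.
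\end{proof}

\section{The moduli of oriented pairs}

Fix a Poincar\'e bundle $\L$ on $\Pic(X)\times X$. For a sheaf or a flat family $\E$, let $\L[\E]$ be its pullback under the map to $\Pic(X)$ defined by $\det\E$.

\subsection{Oriented pairs and neutral filtrations}

An \emph{oriented pair} $(\E,\eps,\phi)$ consists of a torsion free sheaf with $P_\E=P$, an orientation $\eps\colon\det\E\to\L[\E]$, and a framing $\phi\colon\E\to\E_0$. An \emph{equivalence} is an isomorphism of sheaves that respects both maps.

\begin{Def}\label{stab}
If $\phi$ is injective, the pair is stable, polystable and semistable. Otherwise each of these notions requires $\eps\ne0$, and the pair is

i) \emph{semistable} if $p_{\max}(\ker\phi)\le p_{\min}(\E)$;

ii) \emph{polystable} if there are a polynomial $\sigma$ and a decomposition $\E=\K_1\oplus\dots\oplus\K_s\oplus\E'$, $s\ge0$, with stable sheaves $\K_j\subset\ker\phi$, such that
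$$p_{\K_j}=\sigma\quad\text{and}\quad p_{\max}(\E'\cap\ker\phi)<\sigma<p_{\min}(\E');$$

iii) \emph{stable} if ii) holds with $s\le1$.
\end{Def}

\begin{Rem}
These are the notions of (semi)stability in \cite[2.1]{OST}. Put $\sigma=p_{\max}(\ker\phi)$. The polynomial $\delta_{\E,\phi}$ used there is $\delta=P-r\sigma$, and the defining inequality $(P_\F-\delta)/\rk\F\le(P-\delta)/r$ rearranges to
$$P_{\E/\F}\ge\sigma\rk(\E/\F).$$
The requirement $\delta\ge0$ is the case $\F=0$. Together these say $\sigma\le p_{\min}(\E)$. The strict inequalities give our case $s=0$. The same rearrangement on $\E'$ identifies the split stable pairs of \cite{OST} with our case $s=1$, $\E'\ne0$. The case $s=1$, $\E'=0$ is a stable sheaf with zero framing, which is counted as stable in \cite[Lemma 2.1.1]{OST}.
\end{Rem}

Let $(\E,\eps,\phi)$ be semistable with $\ker\phi\ne0$, and put $\tau=p_{\min}(\E)$. A filtration $(\F_i)_{i\in\Z}$, increasing from $0$ to $\E$ through saturated subsheaves, is \emph{neutral} if
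$$\F_{-1}\subset\ker\phi,\qquad P_{\gr_i}=\tau\rk\gr_i\ \text{ for }i\ne0,\qquad \sum i\rk\gr_i=0.$$
It is \emph{trivial} if $\gr_0=\E$. Otherwise it has non-zero factors in both negative and positive degrees.

\begin{Lem}\label{neutral}
{\rm i)} Some neutral filtration has a polystable graded triple.

{\rm ii)} A polystable pair is equivalent to the graded triple of each of its neutral filtrations.

{\rm iii)} The pair is stable if and only if every neutral filtration is trivial.
\end{Lem}

\begin{proof}
i) If $p_{\max}(\ker\phi)<\tau$, take the trivial filtration. Otherwise, call a \emph{chain} a pair of saturated subsheaves $0\ne\A\subset\B\ne\E$ with $\A\subset\ker\phi$ and $p_\A=p_{\E/\B}=\tau$. The sheaves $\A$ and $\E/\B$ are then semistable.

If chains exist, choose one for which $\E'=\B/\A$ has least rank. The induced framing $\phi'$ of $\E'$ satisfies $p_{\max}(\ker\phi')<\tau<p_{\min}(\E')$, since otherwise we could enlarge $\A$ or shrink $\B$. Take Jordan--H\"older filtrations of $\A$ and $\E/\B$. Place their factors in increasing negative and increasing positive degrees respectively, and $\E'$ in degree $0$. Multiplying the negative degrees by one positive integer and the positive degrees by another achieves $\sum i\rk\gr_i=0$. This is the required filtration.

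If there is no chain, choose a stable subsheaf $\K\subset\ker\phi$ and a stable quotient $\E/\E'$, both with reduced polynomial $\tau$. As $(\K,\E')$ is not a chain, $\K\to\E/\E'$ is non-zero, hence an isomorphism. So $\E=\K\oplus\E'$, and $p_{\max}(\E'\cap\ker\phi)\le\tau\le p_{\min}(\E')$. Equality on the left would give a chain with $\B=\E'$, and equality on the right one with $\A=\K$. Thus the pair is stable, and the trivial filtration works.

ii) If $s=0$, then $\F_{-1}=0$ and the filtration is trivial. If $s\ge1$, then $\sigma=\tau$; put $\K=\bigoplus\K_j$. The sheaves $\F_{-1}$ and $\E/\F_0$ are zero or semistable with reduced polynomial $\tau$. Therefore
$$\Hom(\F_{-1},\E'\cap\ker\phi)=0=\Hom(\E',\E/\F_0),$$
so $\F_{-1}\subset\K$ and $\E'\subset\F_0$. The filtration thus arises from a filtration of $\K$, with factors of reduced polynomial $\tau$, by adding $\E'$ in degree $0$. The filtration of $\K$ splits because $\K$ is polystable. A splitting gives the equivalence.

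iii) By the description in ii), a polystable pair has a non-trivial neutral filtration exactly when $s\ge2$. By i), a pair without one is polystable.
\end{proof}

\subsection{Boundedness}\label{bound}

Put $\beta(x)=d\max(x,0)^n/n!$. We use three standard results.

\smallskip
(B1) Torsion free sheaves with Hilbert polynomial $P$ and with $\mu_{\max}$ bounded above form a bounded family (\cite{Ma}, \cite[Theorem 3.3.7]{HL3}).

(B2) Given a bounded family of torsion free sheaves, their saturated subsheaves with slope bounded below form a bounded family (Grothendieck; \cite[Lemma 1.7.9]{HL3}).

(B3) There is a constant $c$ such that $h^0(\F(m))\le\rk\F\cdot\beta(m+\mu(\F)+c)$ for all $m$ and all slope semistable torsion free $\F$ of rank at most $r$ (Le Potier--Simpson; apply \cite[Theorem 3.3.1]{HL3} to $\F(m)$ and a very ample power of $\O_X(1)$).
\smallskip

Summing (B3) over Harder--Narasimhan factors gives, for any torsion free $\F$ of rank $s$ with $1\le s\le r$,
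\begin{equation}\label{LPS}
h^0(\F(m))\le(s-1)\,\beta(m+\mu_{\max}(\F)+c)+\beta(m+\mu(\F)+c).
\end{equation}
From now on $\dim V=P(m)$.

\begin{Prop}\label{apriori}
There are a bounded family $\fF$ and an integer $m_0$ such that $\E\in\fF$ for every oriented pair which

{\rm a)} is semistable, or

{\rm b)} has, for some $m\ge m_0$, a marking $q$ with semistable Gieseker point.

\noindent In case {\rm b)}, $H^0(q)$ is injective, and $\eps\ne0$ unless $\phi$ is injective.
\end{Prop}

\begin{proof}
By (B1), boundedness follows from an upper bound for $\mu_{\max}(\E)$. In case a), either $\phi(\E_{\max})\ne0$ and $\mu_{\max}(\E)\le\mu_{\max}(\E_0)$, or $\E_{\max}\subset\ker\phi$ and $\E$ is semistable.

For b), compare coefficients of $m^{n-1}$ to choose first $a\ge\mu_{\max}(\E_0)+c$, then $b\ge-a$, and then $m_0$, such that
\begin{equation}\label{ab}
(r-1)\beta(m+a)+\beta(m-b)<P(m)\le r\beta(m+a)\qquad(m\ge m_0).
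\end{equation}
By Lemma~\ref{test}, every $U\subset\ker k$ satisfies $\dim U\le\rk\E_U\cdot\beta(m+a)$. Taking $U=\ker H^0(q)$ shows that $H^0(q)$ is injective.

Write $\E_{\min}=\E/\F$ and $W=V\cap H^0(\F(m))$. The bound just obtained and \eqref{LPS} give
\begin{align*}
\dim(W\cap\ker k)&\le\rk(\F\cap\ker\phi)\cdot\beta(m+a),\\
\dim k(W)\le h^0(\phi(\F)(m))&\le\rk\phi(\F)\cdot\beta(m+a).
\end{align*}
Since $V/W$ embeds in $H^0(\E_{\min}(m))$, it follows that
$$P(m)\le\rk\F\cdot\beta(m+a)+\rk\E_{\min}\cdot\beta(m+\mu_{\min}(\E)+c).$$
By \eqref{ab} this forces $\mu_{\min}(\E)>-b-c$. As the rank and degree of $\E$ are fixed, $\mu_{\max}(\E)$ is bounded above.

Finally, if $\eps=0$, then $k$ is injective, so $P(m)\le\rk\phi(\E)\cdot\beta(m+a)$. By \eqref{ab}, $\phi(\E)$ has rank $r$, and $\phi$ is injective.
\end{proof}

\begin{Lem}\label{sections}
Fix a polynomial $Q$. For all large $m$, every saturated subsheaf $\F$ of a member of $\fF$ with $P_\F\le Q$ satisfies $h^0(\F(m))\le Q(m)$, with equality only if $P_\F=Q$.
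\end{Lem}

\begin{proof}
The case $\F=0$ is clear. Fix a rank $s\ge1$ that occurs; then $Q(m)\ge s\beta(m)-O(m^{n-1})$. Let $a'$ bound $\mu_{\max}+c$ on $\fF$, and choose $b'$ with $(s-1)\beta(m+a')+\beta(m-b')<Q(m)$ for large $m$. If $\mu(\F)+c\le-b'$, then \eqref{LPS} gives strict inequality. The remaining $\F$ form a bounded family by (B2). They have finitely many Hilbert polynomials, and $h^0(\F(m))=P_\F(m)$ for all of them once $m$ is large.
\end{proof}

Let $\fS$ consist of the saturated subsheaves $\F\subset\E\in\fF$ with $\F=0$ or $\mu(\F)\ge\mu_{\min}(\E)$. It is bounded by (B2) and contains all terms of the Harder--Narasimhan filtrations of members of $\fF$. So the set $T=\{p_{\min}(\E):\E\in\fF\}$ is finite. Let $\mathfrak A$ be the union of the finitely many components of $\Pic(X)$ that contain determinants of members of $\fF$. None of these objects depends on $m$. We now fix $m\ge m_0$ so large that:

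\smallskip
(M1) for $\F\in\fS$, the sheaf $\F(m)$ is globally generated and has no higher cohomology;

(M2) for $\tau\in T$ we have $\tau(m)>0$, and $p_\F(m)>\tau(m)$ whenever $0\ne\F\in\fS$ and $p_\F>\tau$;

(M3) Lemma~\ref{sections} holds for $Q=s\tau$ and $Q=P-s\tau$, where $\tau\in T$ and $0\le s\le r$;

(M4) for $[L]\in\mathfrak A$, the bundle $L(rm)$ has no higher cohomology.

\subsection{Families and the parameter space}\label{param}

As in \cite{OST}, a \emph{family} over a noetherian scheme $S$ consists of a flat family $\E_S$ of torsion free sheaves with Hilbert polynomial $P$, a line bundle $N$ on $S$, and maps
$$\eps_S\colon\det\E_S\to\L[\E_S]\otimes\pi_S^*N,\qquad \widehat\phi_S\colon S^r\E_S\to\pi_X^*S^r\E_0\otimes\pi_S^*N,$$
where $\widehat\phi_S$ is the $r$-th symmetric power of a framing on each geometric fibre. Families are \emph{equivalent} if isomorphisms of the sheaves $\E_S$ and of the bundles $N$ identify these maps. The meaning of the condition on $\widehat\phi_S$ for non-reduced $S$ is specified below.

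Let $\mathfrak Q$ be the open subscheme of the Quot scheme consisting of the quotients $q\colon V\otimes\O_X\to\E(m)$ such that $\E$ is torsion free, $P_\E=P$, $[\det\E]\in\mathfrak A$, $H^0(q)$ is bijective, and $\E(m)$ has no higher cohomology. Homomorphisms into a flat family are represented by a linear scheme over the base \cite[7.7.8]{EGA}. So there is a scheme $\mathfrak P$, affine and of finite type over $\mathfrak Q$, of triples $(q,\eps,\widehat\phi)$ with arbitrary $\eps\colon\det\E\to\L[\E]$ and $\widehat\phi\colon S^r\E\to S^r\E_0$. By (M4), the spaces $Z_L$ form a vector bundle $\fZ$ over $\mathfrak A$. We have a $G$-equivariant morphism
$$\iota\colon\mathfrak P\to\fZ,\qquad(q,\eps,\widehat\phi)\mapsto(h,\kappa)=(\eps\circ\Lambda^rq,\ \widehat\phi\circ S^rq).$$

The map $k\mapsto k^r$ on $\Hom(V,H^0(\E_0(m)))$ is homogeneous and vanishes only at $0$. It is therefore finite, and its image is a closed subvariety $C$. Our parameter space $\fB\subset\mathfrak P$ is the closed subscheme defined by $\kappa\in C$.

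At a geometric point of $\fB$ we have $\kappa=k^r$. A local section $v$ of $\ker q$ satisfies $k(v)^r=0$, hence $k(v)=0$. So $k=\phi\circ q$ and $\widehat\phi=S^r\phi$ for a framing $\phi$, and $\iota$ is the map to the Gieseker point. The framing is unique up to an $r$-th root of unity $\zeta$, and $\zeta\cdot\mathrm{id}_\E$ is an equivalence between $(\E,\eps,\zeta\phi)$ and $(\E,\eps,\phi)$. Thus two points of $\fB$ lie in the same orbit if and only if their oriented pairs are equivalent. By (M1), all semistable pairs occur.

For a family of semistable pairs, local trivializations of $N$ and of the vector bundle $\pi_{S*}\E_S(m)$ define morphisms from open subsets of $S$ to $\mathfrak P$. If $S$ is reduced, they factor through $\fB$. For general $S$ the condition that $\widehat\phi_S$ be a power is understood scheme-theoretically: these morphisms must factor through $\fB$. (Likewise, in \cite[Remark 2.1.3]{OST} the families are those induced locally from the parameter space.) This defines the functors $M^{ss}$ and $M^s$ of equivalence classes of families of semistable and stable pairs.

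\subsection{Comparison of the stability concepts}

\begin{Thm}\label{compare}
Let $z$ be the Gieseker point of an oriented pair $(\E,\eps,\phi)$ with a marking $q$.

{\rm i)} The point $z$ is (semi)stable if and only if the pair is (semi)stable and $H^0(q)$ is bijective.

{\rm ii)} If $z$ is semistable and $\ker\phi\ne0$, then the filtrations of $\E$ defined by admissible $\la$ with $\tr\la=0$ are exactly the neutral filtrations.
\end{Thm}

\begin{proof}
Put $\tau=p_{\min}(\E)$, and suppose that $z$ is semistable. By Proposition~\ref{apriori} and (M1), $\E\in\fF$, the map $H^0(q)$ is bijective, and $\eps\ne0$ unless $\phi$ is injective. Assume that $\K=(\ker\phi)_{\max}$ has $p_\K>\tau$. Write $\E_{\min}=\E/\F$. Then $\Hom(\K,\E_{\min})=0$, so $\K\subset\F$, and both sheaves lie in $\fS$. Lemma~\ref{test}, applied to $U=H^0(\K(m))$ and $W=H^0(\F(m))$, gives $p_\K(m)\le\tau(m)$. This contradicts (M2), so the pair is semistable.

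Conversely, let the pair be semistable and $V=H^0(\E(m))$. Let $\la$ be admissible. If $\phi$ is injective, then $V_{-1}=0$, so $\tr\la>0$ unless $\la$ is trivial. In this case both $z$ and the pair are stable.

Now let $\ker\phi\ne0$. Then $\eps\ne0$, so $w(\la)\ge0$ and $\F_{-1}\subset\ker\phi$. Put
$$Q_i=\tau\rk\F_i\quad(i<0),\qquad Q_i=P-\tau\rk(\E/\F_i)\quad(i\ge0).$$
We have $P_{\F_i}\le Q_i$: for $i<0$ because $p_{\max}(\ker\phi)\le\tau$, and for $i\ge0$ because $p_{\min}(\E)=\tau$. By (M3),
$$\dim V_i\le h^0(\F_i(m))\le Q_i(m).$$
Lemma~\ref{identity} with $\theta=\tau(m)$ now reads
\begin{equation}\label{key}
\tr\la=\tau(m)\,w(\la)+\sum_i\bigl(Q_i(m)-\dim V_i\bigr).
\end{equation}
Every term is non-negative, so $z$ is semistable.

If $\tr\la=0$, every term vanishes. Then $w(\la)=0$, $P_{\F_i}=Q_i$ and $V_i=H^0(\F_i(m))$. So the filtration is neutral, and it is trivial only if $\la$ is trivial. Conversely, the terms of a neutral filtration satisfy $P_{\F_i}=Q_i\ge\tau\rk\F_i$, so they lie in $\fS$. Choose $\la$ with $V_i=H^0(\F_i(m))$. By (M1) it induces the given filtration. It is admissible by Lemma~\ref{limit} and has trace zero by \eqref{key}. This proves ii).

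It also shows that $z$ is stable if and only if every neutral filtration is trivial. By Lemma~\ref{neutral} iii), this is stability of the pair.
\end{proof}

\subsection{The moduli spaces}\label{moduli}

Let $\fB^{ss}$ and $\fB^s$ be the preimages in $\fB$ of $\fZ^{ss}$ and $\fZ^s$. By Theorem~\ref{compare}, these open subschemes parametrize the semistable and the stable pairs.

\begin{Prop}\label{finite}
The morphism $\iota\colon\fB^{ss}\to\fZ^{ss}$ is injective and finite.
\end{Prop}

\begin{proof}
The kernel of $q$ is saturated, so it is determined by its generic fibre in $V\otimes\C(X)$. If $h\ne0$, this fibre is $\{v:h(v\wedge\,\cdot\,)=0\}$. If $h=0$, then $\phi$ is injective and the fibre is $\{v:\kappa(v^r)=0\}$. Once $q$ is known, $h$ and $\kappa$ determine $\eps$ and $\widehat\phi$. So $\iota$ is injective, and it remains to prove properness.

We use the valuative criterion with $R=\C[[t]]$ and $K=\C((t))$. Suppose that the image $(h,\kappa)$ of a $K$-point $(q,\eps,\widehat\phi)$ of $\fB^{ss}$ extends to an $R$-point of $\fZ^{ss}$. After a finite extension of $K$ we may assume $\widehat\phi=S^r\phi$. Let $\E_K$ be the sheaf on $X_K$, and let $\xi$ be the generic point of the closed fibre of $X_R$. Its local ring $\O_\xi$ is a discrete valuation ring with uniformizer $t$.

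We first extend the sheaf. The $\O_\xi$-span $\Lambda$ of $q(V)$ in the generic stalk of $\E_K(m)$ is free, with a basis $qv_1,\dots,qv_r$, where $v_j\in V$. These sections embed $\O_{X_K}^{\,r}$ in $\E_K(m)$ with torsion cokernel. Choose a non-zero section $f$ of some $\O_{X_K}(l)$ that annihilates the cokernel, and scale it by a power of $t$ so that it is a generator at $\xi$. Multiplication by $f$ embeds $\E_K(m)$ in $\O_{X_K}(l)^r$. Define the coherent sheaf
$$\E_R(m)=\E_K(m)\cap\O_{X_R}(l)^r.$$
The quotient $\O_{X_R}(l)^r/\E_R(m)$ has no $t$-torsion. Hence the closed fibre of the flat family $\E_R(m)$ embeds in $\O_X(l)^r$ and is torsion free. The stalk of $\E_R(m)$ at $\xi$ is $\Lambda$.

Next we extend the maps. A homomorphism $g$ over $X_K$, whose target extends to a flat family with torsion free closed fibre, extends over $X_R$ as soon as it does so at $\xi$. Indeed, let $e\ge0$ be minimal such that $t^eg$ extends. If $e>0$, the restriction of $t^eg$ to the closed fibre is non-zero but vanishes at $\xi$, which is impossible.

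Now $q$ extends at $\xi$, and is surjective there, by the definition of $\Lambda$. The map $\eps$ extends at $\xi$ because $\eps(qv_1\wedge\dots\wedge qv_r)=h(v_1\wedge\dots\wedge v_r)$ is regular. The pullback of $\E_0$ is free at $\xi$, and the $r$-th powers of the coordinates of $\phi(qv_j)$ are among the coordinates of $\kappa(v_j^r)$. They lie in $\O_\xi$, so $\phi$ extends too.

The closed fibre is thus a marked oriented pair, and its Gieseker point is the given semistable limit. By Theorem~\ref{compare}, the pair is semistable and its marking is bijective on global sections. By (M1) the marking is surjective. So $(q,\eps,S^r\phi)$ is the required $R$-point of $\fB^{ss}$.
\end{proof}

Let $\pi\colon\fZ^{ss}\to Y$ be the good quotient, a relative Proj over $\mathfrak A$. Scalar matrices act on the fibres of $\fZ$ with weight $r>0$, so the invariants of degree zero are the functions on $\mathfrak A$. Hence $Y$ is projective. Since $\iota$ is finite and $G$ is reductive, $(\pi_*\iota_*\O_{\fB^{ss}})^G$ is a coherent $\O_Y$-algebra, and its spectrum $\M^{ss}$ is a good quotient of $\fB^{ss}$. It is finite over $Y$, and thereby projective and polarized. The set $\fB^s$ is the preimage of an open subscheme $\M^s$. Its orbits are closed, so $\fB^s\to\M^s$ is a geometric quotient.

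\begin{Thm}[Okonek--Schmitt--Teleman]\label{main}
{\rm i)} The projective scheme $\M^{ss}$ corepresents $M^{ss}$. That is, there is a natural transformation $M^{ss}\to h_{\M^{ss}}$ through which every natural transformation from $M^{ss}$ to the functor of points of a scheme factors uniquely.

{\rm ii)} The open subscheme $\M^s$ is a coarse moduli space for $M^s$.

{\rm iii)} Such spaces also exist for pairs with $\det\E\cong\L_0$ and orientation $\det\E\to\L_0$, where $\L_0$ is a fixed line bundle.
\end{Thm}

\begin{proof}
A family of semistable pairs over $S$ gives local morphisms to $\fB^{ss}$, as in \ref{param}. Changing the frame of $\pi_{S*}\E_S(m)$ changes them by a $G$-valued function. Changing the trivialization of $N$ multiplies $(\eps,\widehat\phi)$ by a unit $u$. This is the effect of the scalar matrix $u^{1/r}$, which exists on an \'etale cover. The local morphisms therefore glue to a morphism $S\to\M^{ss}$, which is natural in $S$ and depends only on the equivalence class.

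Any natural transformation $M^{ss}\to h_{\M'}$, applied to the universal family, gives a morphism $\fB^{ss}\to\M'$. It is invariant because the two pullbacks of that family to $\fB^{ss}\times G$ are equivalent. So it factors uniquely through $\M^{ss}$. Since every family is locally a pullback of the universal one, this proves i).

The same argument applies to $\M^s$, whose points are the orbits in $\fB^s$, that is, the equivalence classes of stable pairs. This proves ii). For iii), replace $\mathfrak A$ by the point $[\L_0]$, the bundle $\L$ by $\L_0$, and $\mathfrak Q$ by its fibre over that point.
\end{proof}

\begin{Rem}
One may prefer families with an actual framing $\E_S\to\pi_X^*\E_0$ and without $N$. Replacing $k^r$ by $k$ and omitting the cone $C$, the same proof gives a projective scheme that corepresents this functor.
\end{Rem}

\subsection{The closed points}

\begin{Prop}
The closed points of $\M^{ss}$ correspond bijectively to the equivalence classes of polystable pairs. A semistable pair with $\ker\phi\ne0$ is mapped to the class of the graded triple in Lemma~{\rm\ref{neutral} i)}.
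\end{Prop}

\begin{proof}
Each fibre of a good quotient contains exactly one closed orbit, and by Proposition~\ref{finite} we can compute orbit closures in $\fZ^{ss}$. Pairs with injective framing are stable. For the other pairs, Theorem~\ref{compare} ii) and Lemma~\ref{limit} show that the limits $z_\la$ with $\tr\la=0$ represent exactly the graded triples of neutral filtrations. So every orbit closure contains a polystable pair, by Lemma~\ref{neutral} i). Polystable pairs have closed orbits, by Lemma~\ref{neutral} ii) and Theorem~\ref{HM} ii).
\end{proof}

For a pair which is not stable, the filtration constructed in Lemma~\ref{neutral} i) is a Jordan--H\"older filtration for the parameter $P-r\tau$. So this is the description by gr-equivalence classes in \cite[2.7]{OST}.

\subsection{The $\C^*$-action and its quotients}

Scaling $\eps$, and correspondingly $h$, commutes with $G$. This gives a $\C^*$-action on $\M^{ss}$, linearized in the polarization. Scaling $\phi$ gives the same action up to an isogeny, since $[\E,\eps,u\phi]=[\E,u^{-r}\eps,\phi]$.

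Let $\delta>0$ be a rational polynomial and $\sigma=(P-\delta)/r$. A pair $(\E,\phi)$ is $\delta$-semistable in the sense of \cite{HL2} if $p_{\max}(\ker\phi)\le\sigma\le p_{\min}(\E)$. This implies $\phi\ne0$.

\begin{Prop}
For $m$ large, the moduli space of $\delta$-semistable pairs is a GIT quotient of the polarized scheme $\M^{ss}$ by $\C^*$.
\end{Prop}

\begin{proof}
The slopes of non-zero kernels of framings are bounded below, since the images lie in $\E_0$. So if $\deg\delta\ge n$, or if $\deg\delta=n-1$ with large leading coefficient, $\delta$-semistability means that $\phi$ is injective. We may therefore assume $\deg\delta<n$, and then $\theta=\sigma(m)>0$.

Linearize by a positive multiple of the rational character $\det(g)u^\theta$ of $G\times\C^*$. A one parameter subgroup $(\la,e)$ is admissible if and only if $\F_{-1}\subset\ker\phi$ and, in case $\eps\ne0$, also $w(\la)+e\ge0$. Its pairing with the character is $\tr\la+\theta e$. Hence a point of $\fB^{ss}$ is semistable exactly when $\eps\ne0$ and $\tr\la\ge\theta w(\la)$ for all $\la$ with $\F_{-1}\subset\ker\phi$.

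For large $m$ the last condition is $\delta$-semistability. It follows from $\delta$-semistability by Lemmas~\ref{identity} and \ref{sections}, with $Q=s\sigma$ and $Q=P-s\sigma$. Conversely, put $\K=(\ker\phi)_{\max}$ and $\E_{\min}=\E/\F$; these sheaves are bounded by (B2). The weights $(-1,0)$ on the flag $H^0(\K(m))\subset V$ give $p_{\max}(\ker\phi)\le\sigma$. The weights $(0,1)$ on $H^0(\F(m))\subset V$ give $\sigma\le p_{\min}(\E)$.

Call this semistable locus $\mathfrak U$. Taking $G$-invariants first exhibits its quotient by $G\times\C^*$ as a GIT quotient of $\M^{ss}$. It remains to identify the scheme structure. Away from $0$, the finite map $k\mapsto k^r$ has injective differential $k'\mapsto rk^{r-1}k'$, so it is a torsor over $C\setminus0$ under the $r$-th roots of unity. Thus $\kappa=k^r$ \'etale locally on $\mathfrak U$. Locally choose $v'\in V$ with $k(v')\ne0$ on each fibre. Multiplication by $k(v')^{r-1}$ is a fibrewise injective map between flat families, hence injective. Since $k(v)k(v')^{r-1}=0$ for $v\in\ker q$, the map $k$ descends to a framing.

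So $\mathfrak U$ is the quotient of the scheme of $\delta$-semistable triples $(q,\eps,\phi)$, $\eps\ne0$, by the $r$-th roots of unity in $G$. Its categorical quotient by $G\times\C^*$ is therefore that of the scheme of $\delta$-semistable pairs $(q,\phi)$ by $G$. As in Theorem~\ref{main}, this corepresents the functor of $\delta$-semistable pairs.
\end{proof}

One $m$ serves any two parameters. The variation of quotients described in \cite{Th} then relates the two moduli spaces by generalized flips, as in \cite[2.8]{OST}.

\begin{thebibliography}{BDW}

\bibitem[BDW]{BDW} S.~Bradlow, G.~Daskalopoulos, R.~Wentworth, \emph{Birational equivalences of vortex moduli}, Topology 35 (1996), 731--748.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES 17 (1963).

\bibitem[Gi]{Gi} D.~Gieseker, \emph{On the moduli of vector bundles on an algebraic surface}, Ann. of Math. 106 (1977), 45--60.

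\bibitem[HL1]{HL1} D.~Huybrechts, M.~Lehn, \emph{Stable pairs on curves and surfaces}, J. Algebraic Geom. 4 (1995), 67--104.

\bibitem[HL2]{HL2} D.~Huybrechts, M.~Lehn, \emph{Framed modules and their moduli}, Internat. J. Math. 6 (1995), 297--324.

\bibitem[HL3]{HL3} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[K]{K} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[La]{La} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[Ma]{Ma} M.~Maruyama, \emph{On boundedness of families of torsion free sheaves}, J. Math. Kyoto Univ. 21 (1981), 673--701.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

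\bibitem[OST]{OST} Ch.~Okonek, A.~Schmitt, A.~Teleman, \emph{Master spaces for stable pairs}, Topology 38 (1999), 117--139. Numbering as in arXiv:alg-geom/9607015.

\bibitem[OT]{OT} Ch.~Okonek, A.~Teleman, \emph{Recent developments in Seiberg--Witten theory and complex geometry}, arXiv:alg-geom/9612015.

\bibitem[S1]{S1} A.~Schmitt, \emph{Framed Hitchin pairs}, arXiv:math/0102178.

\bibitem[S2]{S2} A.~Schmitt, \emph{A universal construction for moduli spaces of decorated vector bundles over curves}, arXiv:math/0006029.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

\end{thebibliography}
\end{document}
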